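\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\E{\mathrm{e}}
\def\iu{\mathrm{i}}
\def\e{\varepsilon}
\def\Op{\mathcal{H}}
\def\Odr{\mathcal{O}}
\def\Os{\mathcal{O}_*}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\RE}{Re}

\begin{document}
\title{Absolutely continuous spectrum created by infinitely many distant perturbations, and the exact position of its edge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small We study the Dirichlet Laplacian in $\R^d\times\omega$ with infinitely many localized perturbations, whose mutual distances grow at least as $c\ln|x|$. Below the threshold $\nu_1$ of the free spectrum a particle moves only by tunnelling, and the tunnelling amplitudes tend to zero. We show that for $d\geqslant2$ this can still produce absolutely continuous spectrum, and we find exactly how far down it can extend. It never goes below $\nu_1-(d-1)^2/c^2$, and there is a bounded potential, made of wells of one prescribed shape, for which it fills the whole half-line above this point. Below $\nu_1-\kappa^2$ the spectral measure is always carried by a set of Hausdorff dimension at most $(d-1)/(c\kappa)$. In a tube it is zero-dimensional below the threshold.}
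\end{quote}

\section*{Introduction}

The spectrum generated by finitely many distant wells is well understood, see \cite{H}, \cite{KS}. Borisov \cite{B1} treated two abstract localized perturbations of the Dirichlet Laplacian in a tube. He showed that a level $\nu_1-\kappa^2$ common to both of them splits, as a rule, by an amount of order $\E^{-\kappa\ell}$, where $\ell$ is the distance between them. The case of the whole space is studied in \cite{B2}. The next question is what these weak resonant couplings do when there are infinitely many perturbations. Can a particle with energy below the threshold escape to infinity by tunnelling, although the distances between the wells tend to infinity?

Such perturbations are known as sparse potentials. Klaus \cite{K} described their negative essential spectrum on the line. Molchanov and Vainberg \cite{MV} and Hundertmark and Kirsch \cite{HK} showed that in higher dimensions they can preserve the free absolutely continuous spectrum, and that outside it the spectrum is typically pure point. For random couplings and polynomially growing distances see also \cite{MSV}. The closest deterministic result is the criterion stated by Boutet de Monvel, Stollmann and Stolz \cite[Theorem 2.1]{BSS}, which descends from the method of Simon and Spencer \cite{SS}. It excludes negative absolutely continuous spectrum if, for every $\gamma>0$, the space can be cut into bounded parts by surfaces $S_n$, at distances $\delta_n\to\infty$ from the wells, with $\sum_n|S_n|\E^{-\gamma\delta_n}<\infty$. Here $|S_n|$ is a generalized area. This covers distances growing faster than $\ln|x|$. It is also remarked in \cite{BSS} that a fixed $\gamma$ gives the same conclusion far enough from the free spectrum. All these results point to singular spectrum below the threshold. We know of no earlier example with absolutely continuous spectrum there.

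In the present paper we answer the question in the affirmative and find the sharp constant. Suppose that the distances grow as $c\ln|x|$ and that there are $d$ unbounded directions. We prove that conduction by tunnelling at the energy $\nu_1-\kappa^2$ is possible if $c\kappa<d-1$ and impossible if $c\kappa>d-1$. A single potential realizes all the allowed energies, and so has a mobility edge at the predicted point. In the forbidden region we bound the Hausdorff dimension of the spectral measure, for abstract perturbations like those of \cite{B1}.

The constant has a simple explanation. A chain of wells with step $c\ln R$ conducts in a band of width about $R^{-c\kappa}$, and about $R^{d-1}$ chains can cross the sphere of radius $R$. The band of one chain shrinks to a point as its steps grow, so we let the chains branch. At each branching the band is cut in half, and each half enters its own branch with almost no reflection. The junction that does this is built from the orthogonal polynomials for one half of the semicircle law. We use the Birman--Schwinger description of distant wells, as in \cite{KS}, \cite{K}, \cite{B1}, the Combes--Thomas estimate \cite{CT}, and the asymptotics of recurrence coefficients from \cite{KMVV}. The upper bound is a one-step argument of multiscale type.

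Section 1 contains the setting and the results, and Section 2 the proof of the upper bound. In Section 3 we analyse a chain and a junction, and in Section 4 we assemble them into trees. The existence theorem is proved in Section 5. Section 6 gives examples.

\section{Statement of the problem and formulation of the results}

Let $d\geqslant1$, let $\omega$ be a bounded domain in $\R^m$, and put $\Pi:=\R^d\times\omega$. The variable in $\R^d$ is denoted by $x$, and $\nu_1$ is the lowest Dirichlet eigenvalue of $\omega$. We allow $m=0$, and then $\Pi=\R^d$, $\nu_1=0$. The Dirichlet Laplacian $-\Delta^{(D)}$ in $\Pi$ has the form domain $\mathfrak H:=W^1_{2,0}(\Pi)$ and the spectrum $[\nu_1,+\infty)$.

Let $X_i\in\R^d$, $i\in\mathbb N$, be points such that
\[
\rho_i:=\min_{k\ne i}|X_i-X_k|\geqslant3,\qquad
c:=\liminf_{i\to\infty}\frac{\rho_i}{\ln|X_i|}\in(0,+\infty].
\]
Put $\Omega_i:=\{|x-X_i|<1\}\times\omega$. The $i$-th perturbation, or well, is a Hermitian form $\mathfrak l_i$ on $\mathfrak H$ which depends only on the restrictions of its arguments to $\Omega_i$ and satisfies
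\begin{equation}\label{1.1}
-c_0\|\nabla u\|^2_{L_2(\Omega_i)}-c_1\|u\|^2_{L_2(\Omega_i)}\leqslant\mathfrak l_i[u]\leqslant c_2\|u\|^2_{W_2^1(\Omega_i)},\qquad c_0<1.
\end{equation}
The constants do not depend on $i$. The form $\|\nabla u\|^2+\sum_i\mathfrak l_i[u]$ is closed and lower semibounded on $\mathfrak H$. The associated self-adjoint operator $\Op$ is the object of our study. We denote
\[
\kappa_c:=\frac{d-1}{c}.
\]

\begin{theorem}\label{th1}
For each $\kappa>0$ there is a Borel set $S$ of Hausdorff dimension at most $(d-1)/(c\kappa)$ such that the spectral projection of $\Op$ for $(-\infty,\nu_1-\kappa^2]\setminus S$ vanishes. In particular,
\[
\sigma_{ac}(\Op)\subseteq[\nu_1-\kappa_c^2,+\infty).
\]
If $d=1$ or $c=+\infty$, the spectral measure of $\Op$ below $\nu_1$ is carried by a set of Hausdorff dimension zero.
\end{theorem}

We say that a Borel set \emph{conducts} if its spectral projection does not vanish on the absolutely continuous subspace. Our main result is

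\begin{theorem}\label{th2}
Let $d\geqslant2$, $c\in(0,+\infty)$ and $\lambda_0<\nu_1-\kappa_c^2$. Let $W\geqslant0$ be a nonzero bounded radial function on $\R^d$ supported in the unit ball. There exist points $X_i$ with $\rho_i\geqslant c\ln|X_i|$ and a bounded sequence $g_i>0$ such that the operator
\begin{equation}\label{1.2}
\Op=-\Delta^{(D)}-\sum_i g_iW(x-X_i)
\end{equation}
satisfies
\[
\sigma_{ess}(\Op)\supseteq[\lambda_0,+\infty),\qquad \sigma_{ac}(\Op)=[\nu_1-\kappa_c^2,+\infty).
\]
Every Borel subset of $(\nu_1-\kappa_c^2,\nu_1)$ of positive Lebesgue measure conducts.
\end{theorem}

Thus the inclusion in Theorem~\ref{th1} is optimal for all $d\geqslant2$ and all $c$. For the operator (\ref{1.2}) the point $\nu_1-\kappa_c^2$ is a mobility edge. It lies inside the spectrum, and its position depends neither on the shape of the wells nor on the cross-section, apart from the shift by $\nu_1$.

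\begin{remark}
We do not claim that the spectrum above the edge is purely absolutely continuous. Nor do we prove that the dimension in Theorem~\ref{th1} is attained when it lies strictly between $0$ and $1$.
\end{remark}

Throughout, $C$ stands for various positive constants.

\section{Proof of Theorem~\ref{th1}}

Let $\mathcal P_i$ be the restriction from $\mathfrak H$ to $\Omega_i$, and let $\mathfrak H_i$ be the closure of its range in $W_2^1(\Omega_i)$. The form $\mathfrak l_i$ is given by a self-adjoint operator $\mathcal A_i$ in $\mathfrak H_i$ with $\|\mathcal A_i\|\leqslant C$. For $\Lambda\subseteq\mathbb N$ we put
\[
\Op_\Lambda:=-\Delta^{(D)}+\sum_{i\in\Lambda}\mathcal P_i^*\mathcal A_i\mathcal P_i,\qquad \Op_i:=\Op_{\{i\}}.
\]
We regard these operators also as maps from $\mathfrak H$ to its dual $\mathfrak H^*$. By (\ref{1.1}), uniformly in $\Lambda$ and in bounded $z$,
\begin{equation}\label{2.1}
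\|(\Op_\Lambda-z)^{-1}\|_{\mathfrak H^*\to\mathfrak H}\leqslant C\big(1+\dist(z,\sigma(\Op_\Lambda))^{-1}\big).
\end{equation}

\begin{lemma}\label{lm2.1}
If $\Lambda$ is finite, the spectrum of $\Op_\Lambda$ below $\nu_1$ consists of at most $C|\Lambda|$ eigenvalues.
\end{lemma}

\begin{proof}
Outside the sets $\Omega_i$, $i\in\Lambda$, we use the Poincar\'e inequality in $\omega$. Then the form of $\Op_\Lambda-\nu_1$ is bounded below by
\[
\sum_{i\in\Lambda}\Big((1-c_0)\|\nabla u\|^2_{L_2(\Omega_i)}-(c_1+\nu_1)\|u\|^2_{L_2(\Omega_i)}\Big).
\]
Each term is nonnegative on a subspace of a fixed finite codimension, and the minimax principle applies.
\end{proof}

Fix $\kappa>0$, $0<\beta<c\kappa$ and $0<\delta<1$. In this section $E\leqslant\nu_1-\kappa^2$ and $R=2^n$ is large. Put $\Lambda(r):=\{i:|X_i|\leqslant r\}$. We call the $i$-th well \emph{resonant} for $E$ if $\dist(E,\sigma(\Op_i))<R^{-\beta}$. We introduce two sets of energies:
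\begin{itemize}
\item $S_n'$ consists of those $E$ for which $\Lambda(2R)$ contains at least $R^{1-\delta}$ resonant wells;
\item $S_n''$ consists of those $E$ with $\dist(E,\sigma(\Op_{\Lambda(r)}))<\exp(-R^{\delta/2})$ for some $r\leqslant2R$.
\end{itemize}

\begin{lemma}\label{lm2.2}
The set $S_{\beta,\delta}:=\limsup_n(S_n'\cup S_n'')$ has Hausdorff dimension at most $(d-1+\delta)/\beta$.
\end{lemma}

\begin{proof}
The operators $\Op_i$, $i\in\Lambda(2R)$, have altogether at most $CR^d$ eigenvalues below $\nu_1$. Each point of $S_n'$ has at least $R^{1-\delta}$ of them within the distance $R^{-\beta}$. Hence a $2R^{-\beta}$-separated subset of $S_n'$ has at most $CR^{d-1+\delta}$ points, and $S_n'$ is covered by that many intervals of length $4R^{-\beta}$. The set $S_n''$ is covered by $CR^{2d}$ intervals of length $2\exp(-R^{\delta/2})$. The $\alpha$-th powers of all these lengths are summable over $n$ if $\alpha\beta>d-1+\delta$.
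\end{proof}

\begin{lemma}\label{lm2.3}
Let $E\notin S_{\beta,\delta}$, and let $f\in L_2(\Pi)$ have bounded support. Then
\[
\liminf_{\e\to+0}\e\|(\Op-E-\iu\e)^{-1}f\|^2=0.
\]
\end{lemma}

\begin{proof}
Choose $\kappa'<\kappa$ and $\gamma>0$ with $c(\kappa'-\gamma)>\beta$. Put $\mathcal G:=(-\Delta^{(D)}-E)^{-1}$ and $\mathcal K_{ik}:=\mathcal P_i\mathcal G\mathcal P_k^*$. The form of $-\Delta^{(D)}-E$ stays coercive on $\mathfrak H$ after conjugation by $\E^{F(x)}$ with $|\nabla F|\leqslant\kappa'$. This gives the Combes--Thomas estimates
\[
\|\mathcal K_{ik}\|\leqslant C\E^{-\kappa'|X_i-X_k|},\qquad\|\mathcal P_i\mathcal Gf\|\leqslant C\E^{-\kappa'|X_i|}.
\]

For large $n$ we have $E\notin S_n'\cup S_n''$. By the pigeonhole principle there is a shell $r_0<|x|\leqslant r_1$ with $R\leqslant r_0<r_1\leqslant2R$ and $r_1-r_0\geqslant R^\delta/2$ which contains the centre of no resonant well. Put $\Lambda:=\Lambda(r_1)$ and $u:=(\Op_\Lambda-E)^{-1}f$. By (\ref{2.1}), $\|u\|_{\mathfrak H}\leqslant M:=C\exp(R^{\delta/2})$. For every $i$,
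\begin{equation}\label{2.2}
\mathcal P_iu=\mathcal P_i\mathcal Gf-\sum_{k\in\Lambda}\mathcal K_{ik}\mathcal A_k\mathcal P_ku.
\end{equation}
Put $y_i:=\E^{\gamma(|X_i|-r_0)_+}\|\mathcal P_iu\|$ and $Y:=\max_{i\in\Lambda}y_i$. If $|X_i|\leqslant r_0$, then $y_i\leqslant M$. If $X_i$ lies in the shell, the operator
\[
(1+\mathcal K_{ii}\mathcal A_i)^{-1}=1-\mathcal P_i(\Op_i-E)^{-1}\mathcal P_i^*\mathcal A_i
\]
has norm at most $CR^\beta$. Moving the term $k=i$ in (\ref{2.2}) to the left, we get
\[
y_i\leqslant CR^\beta\big(\E^{-(\kappa'-\gamma)R}+\rho_i^d\E^{-(\kappa'-\gamma)\rho_i}Y\big)\leqslant1+Y/2
\]
for large $n$, because $c(\kappa'-\gamma)>\beta$. Hence $Y\leqslant CM$. Then (\ref{2.2}) gives $y_i\leqslant CM$ for $i\notin\Lambda$ as well.

It follows that $(\Op-E)u=f+\tilde f$, where $\tilde f=\sum_{i\notin\Lambda}\mathcal P_i^*\mathcal A_i\mathcal P_iu$ satisfies $\|\tilde f\|_{\mathfrak H^*}\leqslant CMR^d\exp(-\gamma R^\delta/2)$. Take $\e=\exp(-R^{3\delta/4})$ and $z=E+\iu\e$. Then
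\[
(\Op-z)^{-1}f=u+\iu\e(\Op-z)^{-1}u-(\Op-z)^{-1}\tilde f
\]
has norm at most $CM$, and $\e M^2\to0$ as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Let $m_f$ be the spectral measure of $f$. The quantity in Lemma~\ref{lm2.3} is at least $m_f([E-\e,E+\e])/(2\e)$. For a finite measure, the lower limit of this ratio is positive almost everywhere with respect to the measure itself. Hence $m_f$ vanishes on $(-\infty,\nu_1-\kappa^2]\setminus S_{\beta,\delta}$, and such $f$ are dense. We take for $S$ the intersection of the sets $S_{\beta,\delta}$ along a sequence $\beta\to c\kappa$, $\delta\to0$.

If $\kappa>\kappa_c$, the set $S$ has Lebesgue measure zero, which proves the inclusion. The last statement follows by taking the union over $\kappa=1/k$, $k\in\mathbb N$.
\end{proof}

\section{Analysis of a chain and of a junction}

From here until the proof of Theorem~\ref{th2} we work in $\Pi=\R^d$, $d\geqslant2$. We fix a compact interval $I\subset(-\infty,0)$ and put
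\[
a_j:=2^{-j}|I|/4.
\]
The symbol $\Os(X)$ denotes a quantity bounded by $\exp(Cj^{3/4})X$ as $j\to\infty$. It absorbs all powers of $j$.

Let $B$ be the unit ball, $v:=\sqrt W$, and let $G_z$ be the Green function of $-\Delta-z$. For $y\in\R^d$ we denote by $K_z(y)$ the operator in $L_2(B)$ with the kernel $v(x)G_z(x+y-\tilde x)v(\tilde x)$. It is holomorphic in $z\notin[0,+\infty)$, and $K_e(y)^*=K_e(-y)$ for $e<0$. For $z$ near $I$ and $|y|\geqslant3$,
\begin{equation}\label{3.1}
\|K_z(y)\|+|y|^{-1}\|\partial_zK_z(y)\|\leqslant C\E^{-|y|\RE\sqrt{-z}}.
\end{equation}

For $e<0$ the operator $K_e(0)$ is compact, and its kernel is positive where $v(x)v(\tilde x)>0$. So its largest eigenvalue $\mu(e)>0$ is simple, with a normalized radial eigenfunction $\phi_e\geqslant0$. Both are analytic in $e$, and $\mu'(e)=\|(-\Delta-e)^{-1}v\phi_e\|^2>0$. The operator $-\Delta-W/\mu(e)$ has the ground state $e$. Accordingly, we call the well with $g=1/\mu(e)$ the \emph{well of energy} $e$.

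We define the hopping amplitude by
\[
t(e,\ell):=\frac{(K_e(y)\phi_e,\phi_e)}{\mu'(e)},\qquad|y|=\ell\geqslant3.
\]
It is continuous. By the positivity of $G_e$ and its asymptotics, it is comparable with $\ell^{-(d-1)/2}\E^{-\ell\sqrt{-e}}$ for $e\in I$. Hence, if $C^{-1}a_j\leqslant a\leqslant Ca_j$ and $j$ is large, the equation $t(e,\ell)=a$ has a solution, and
\begin{equation}\label{3.2}
\ell\sqrt{-e}=j\ln2+\Odr(\ln j).
\end{equation}
For such $\ell=|y|$, for $E\in I$ and for $|z-e|,|E-e|\leqslant Ca_j$, the estimate (\ref{3.1}) gives
\begin{equation}\label{3.3}
\|K_z(y)\|+\|\partial_zK_z(y)\|=\Os(a_j),\qquad t(E,\ell)=a+\Os(a_j^2).
\end{equation}

Given $E\in I$, we write $\phi:=\phi_E$. We denote by $Q$ the orthogonal projection onto $\phi^\perp$, and put $\mathcal R:=(\mu(E)-K_E(0))^{-1}Q$. This operator is bounded uniformly in $E\in I$. The first lemma gives exact Bloch waves on a straight periodic chain.

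\begin{lemma}\label{lm3.1}
Fix $0<\eta\leqslant1/4$ and let $j$ be large. Suppose that $e,E\in I$, $t(e,|y|)=a_j$ and
\[
E=e-2a_j\cos\theta,\qquad\theta\in(0,\pi),\qquad\sin\theta\geqslant j^{-3/4}/2.
\]
Let $z=E+\iu\e$ with $0<\e\leqslant a_j^{1+\eta}$. Then there are $\vartheta\in\mathbb C$ and $\Phi\in L_2(B)$ with $(\Phi,\phi)=1$ such that
\begin{gather}
(\mu(e)-K_z(0))\Phi-\sum_{k\in\mathbb Z\setminus\{0\}}\E^{\iu k\vartheta}K_z(-ky)\Phi=0,\label{3.4}\\
\vartheta=\theta+\Os(a_j^\eta),\qquad\frac{\e}{4a_j\sin\theta}\leqslant\IM\vartheta\leqslant\frac{\e}{a_j\sin\theta},\label{3.5}\\
\Phi=\phi+\mathcal R\big(\E^{\iu\vartheta}K_E(-y)+\E^{-\iu\vartheta}K_E(y)\big)\phi+\Os(a_j^{1+\eta}).\label{3.6}
\end{gather}
\end{lemma}

\begin{proof}
First let $z=E+a_j\zeta$ with $|\zeta|\leqslant1$, and let $|\vartheta-\theta|\leqslant1$. Write the operator in (\ref{3.4}) as $\mathcal M=\mu(E)-K_E(0)+\mathcal N$. By (\ref{3.1})--(\ref{3.3}) we have $\mathcal N=\Os(a_j)$, and the terms with $|k|\geqslant2$ add up to $\Os(a_j^2)$. So $Q\mathcal MQ$ is boundedly invertible on $\phi^\perp$. The vector
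\[
\Phi:=\phi-(Q\mathcal MQ)^{-1}Q\mathcal N\phi=\phi-\mathcal R\mathcal N\phi+\Os(a_j^2)
\]
solves (\ref{3.4}) if and only if $(\mathcal N\Phi,\phi)=0$. By (\ref{3.3}),
\[
\frac{(\mathcal N\Phi,\phi)}{\mu'(E)a_j}=2\cos\theta-2\cos\vartheta-\zeta+\varDelta(\zeta,\vartheta),\qquad\varDelta=\Os(a_j).
\]
The function $\varDelta$ is holomorphic, so its first derivatives are $\Os(a_j)$ in the polydisc of half the size. It is real for real $\zeta,\vartheta$, since $\mathcal M$ is then self-adjoint.

In the disc $|\vartheta-\theta|\leqslant\frac1{10}\sin\theta$ we have $|2\cos\theta-2\cos\vartheta|\geqslant|\vartheta-\theta|\sin\theta$. By Rouch\'e's theorem, for $|\zeta|\leqslant2a_j^\eta$ there is exactly one root $\vartheta(\zeta)$ in this disc, and $\vartheta(\zeta)=\theta+\Os(a_j^\eta)$. The root is holomorphic in $\zeta$, and by uniqueness it is real for real $\zeta$. Implicit differentiation gives $\vartheta'(\zeta)=(1+o(1))/(2\sin\theta)$. Taking $\zeta=\iu\e/a_j$ we obtain (\ref{3.5}). Finally, (\ref{3.6}) follows from the formula for $\Phi$, since $\mathcal R\phi=0$ and $K_z(0)-K_E(0)=\Odr(\e)$.
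\end{proof}

We turn to the junction. Let $\alpha_n>0$ and $\beta_n\in[0,2]$, $n\geqslant1$, be the off-diagonal and diagonal Jacobi parameters of the probability measure $\pi^{-1}\sqrt{4-\lambda^2}\,d\lambda$ on $[0,2]$. Put $\alpha_0:=2^{-1/2}$.

We use the following result \cite[Theorem 1.10]{KMVV}. Consider a weight $(1-x)^\alpha(1+x)^\beta h(x)$ on $[-1,1]$, where $\alpha,\beta>-1$ and $h$ is real analytic and positive. Then its off-diagonal parameters are $\frac12+\Odr(n^{-2})$ and its diagonal ones are $\Odr(n^{-2})$. The substitution $\lambda=1+x$ turns our weight into a multiple of $(1-x)^{1/2}(3+x)^{1/2}$. Therefore
\begin{equation}\label{3.7}
\alpha_n=\tfrac12+\Odr(n^{-2}),\qquad\beta_n=1+\Odr(n^{-2}).
\end{equation}

\begin{lemma}\label{lm3.2}
Let $\lambda=-2\cos\theta$, $\theta\in(0,\pi)$, lie at a distance at least $\delta\in(0,1)$ from $\{-2,0,2\}$. Let $s$ be the sign of $\lambda$, and define $\theta'\in(0,\pi)$ by $\lambda=s-\cos\theta'$. There exist sequences $u_n^\pm$, $n\geqslant0$, and a number $A$ such that $u_0^\pm=1$ and
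\begin{gather}
-\alpha_{n-1}u^\pm_{n-1}+(\pm\beta_n-\lambda)u_n^\pm-\alpha_nu^\pm_{n+1}=0\quad(n\geqslant1),\qquad
\alpha_0(u_1^++u_1^-)=\E^{\iu\theta},\label{3.8}\\
|u_n^{-s}|\leqslant C\delta^{-1}\E^{-\delta n/C},\qquad|u_n^s|\leqslant\exp(C\delta^{-1/2}),\label{3.9}\\
u_n^s=A\E^{\iu n\theta'}\big(1+\Odr(n^{-1}\delta^{-1/2})\big)\quad(n\geqslant C\delta^{-1/2}),\qquad|A|^2\sin\theta'=2\sin\theta.\label{3.10}
\end{gather}
\end{lemma}

\begin{proof}
Let $J_\pm$ be the Jacobi matrices in $\ell_2(\mathbb N)$ with the diagonal $\pm\beta_n$ and the off-diagonal entries $-\alpha_n$, $n\geqslant1$. Their spectral measures for the first basis vector $\mathbf e$ are our measure and its reflection. The mean of these two measures is the semicircle law, whose Stieltjes transform at $\lambda+\iu0$ equals $\E^{\iu\theta}$. Hence the sequences $u^\pm:=\alpha_0(J_\pm-\lambda-\iu0)^{-1}\mathbf e$ satisfy (\ref{3.8}), provided the limits exist.

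The spectrum of $J_{-s}$ is at a distance at least $\delta$ from $\lambda$. So $u^{-s}$ exists and is real, and the first estimate in (\ref{3.9}) is the Combes--Thomas bound.

For $J_s$, the transfer matrices taking $(u_n,u_{n-1})$ to $(u_{n+1},u_n)$ are $T_n=T+\Odr(n^{-2})$ by (\ref{3.7}). The matrix $T$ has the eigenvalues $\E^{\pm\iu\theta'}$, and $\sin\theta'\geqslant\delta^{1/2}$. Let $\lambda$ vary in a small neighbourhood of the given point in the closed upper half-plane. Then $\IM\theta'\geqslant0$, and all powers of $\E^{\iu\theta'}T^{-1}$ are bounded by $C\delta^{-1/2}$. Therefore the equation
\[
Y_n=\binom{\E^{\iu\theta'}}{1}+\sum_{k>n}(\E^{\iu\theta'}T^{-1})^{k-n-1}\E^{\iu\theta'}(T_k^{-1}-T^{-1})Y_k
\]
is solvable by iteration for $n\geqslant C\delta^{-1/2}$. Writing $\E^{\iu n\theta'}Y_n=(\tilde u_{n+1},\tilde u_n)^t$, we get a solution of the recurrence,
\[
\tilde u_n=\E^{\iu n\theta'}\big(1+\Odr(n^{-1}\delta^{-1/2})\big),
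\]
which is continuous in $\lambda$. We extend it to all $n\geqslant0$ by the recurrence. For $\IM\lambda>0$ it is square summable, so $\alpha_0(J_s-\lambda)^{-1}\mathbf e=\tilde u/\tilde u_0$.

For real $\lambda$ the flux $\alpha_n\IM(\overline{\tilde u_n}\tilde u_{n+1})$ does not depend on $n$ and equals $\frac12\sin\theta'$. Thus $\tilde u_0\ne0$, the limit $u^s$ exists, and $u^s=A\tilde u$ with $A=1/\tilde u_0$. By (\ref{3.8}), the flux of $u^s$ at $n=0$ is $\sin\theta$. This proves (\ref{3.10}) and gives $|A|\leqslant C\delta^{-1/4}$. Applying the bounded matrices $T_n^{-1}$ at most $C\delta^{-1/2}$ times, we get the second estimate in (\ref{3.9}).
\end{proof}

\section{Construction of the trees of wells}

Suppose now that $I\subset(-\kappa_c^2,0)$, and put $\kappa_I:=\max_{e\in I}\sqrt{-e}$. Since $c\kappa_I<d-1$, we can choose $\sigma$ with
\begin{equation}\label{4.1}
\frac1{d-1}<\sigma<\frac1{c\kappa_I}.
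\end{equation}
The first inequality will leave room for the branches, and the second will make the wells sparse enough. We put $R_j:=2^{\sigma j}$ and $\eta:=\min\{1/4,\sigma/2\}$, and write $x=(x_1,x')$. Let $D\subset\{\xi\in\R^{d-1}:|\xi|\leqslant1/100\}$ be a cube with edges parallel to the axes.

To each word $w$ of length $|w|=j$ in the letters $\pm$ we assign an interval $I_w$ and a box $D_w$. The empty word gets $I$ and $D$. The intervals $I_{w\pm}$ are the right and left halves of $I_w$. Thus
\[
I_w=[E_w-2a_j,E_w+2a_j],\qquad E_{w\pm}=E_w\pm a_j.
\]
The boxes $D_{w\pm}$ are the halves of $D_w$ lying in the directions $\pm\mathbf n_j$, where $\mathbf n_j$ runs cyclically through the coordinate vectors of $\R^{d-1}$. The sides of $D_w$ are comparable with $2^{-j/(d-1)}$. Let $\xi_w$ be its centre, and put
\[
P_w:=R_j(1,\xi_w),\qquad\mathcal C_w:=\{x:\ x_1>0,\ x'/x_1\in\operatorname{int}D_w\}.
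\]

Fix a large $j_*$. For $|w|=j_*$ we place a well of energy $E_w$ at the \emph{node} $p_w:=P_w$. Suppose that the node $p_w$, $|w|=j\geqslant j_*$, has been constructed. For each $s=\pm$ we attach to it a broken line $\Gamma_{ws}$, consisting of two straight parts, with wells placed along it. Consecutive wells are called \emph{adjacent}. To each adjacent pair we assign an amplitude $a$, and we place the two wells at a distance $\ell$ with $t(E_{ws},\ell)=a$.
\begin{itemize}
\item The \emph{arm} starts at $p_w$ in the direction $(0,s\mathbf n_j)$. Its wells are numbered $0,\dots,N$, where $N:=j^4$ and the well $0$ is $p_w$. The amplitude between the wells $n$ and $n+1$ is $a_j\alpha_n$. For $1\leqslant n<N$ the well $n$ has the energy $E_w+sa_j\beta_n$. The position of the well $N$ is denoted by $q_{ws}$.
\item The \emph{segment} starts at $q_{ws}$ and heads for $P_{ws}$ in equal steps of amplitude $a_{j+1}$. All its wells, including both ends, have the energy $E_{ws}$. It stops at the last well that is not beyond $P_{ws}$, and this well is the node $p_{ws}$.
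\end{itemize}
The new wells have \emph{level} $j+1$, and the initial nodes have level $j_*$. We call the resulting family of $2^{j_*}$ trees the \emph{forest}. We write $j(i)$ for the level of the $i$-th well, $e_i\in I$ for its energy, $i\sim k$ for adjacency, and $a_{ik}$ for the amplitudes.

By (\ref{3.2}), the steps on $\Gamma_{ws}$ are comparable with $j$, the arm has length comparable with $j^5$, and $|p_w-P_w|\leqslant Cj$. The segment has at least $R_j/(Cj)$ steps. There are at most $C2^jR_j$ wells of level $j$.

\begin{lemma}\label{lm4.1}
If $j_*$ is large enough, then for $|w|=j\geqslant j_*$ the following holds.
\begin{enumerate}
\item[(a)] The line $\Gamma_{ws}$ is at a distance at least $j^7$ from the complement of $\mathcal C_w$. The same bound holds for its distance to all other lines, except its parent $\Gamma_w$, its sibling and its two children.
\item[(b)] A straight part of $\Gamma_{ws}$ and any other straight part either are at a distance at least $j^5/C$, or have a common end and form an angle of at least $\pi/2-1/50$.
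\item[(c)] If $X_i\in\Gamma_{ws}$ and another well $X_k$ is not adjacent to it, then $|X_i-X_k|\sqrt{-E_w}\geqslant\frac43j\ln2$.
\item[(d)] Each well of the forest is at a distance at least $\max\{3,c\ln|X_i|\}$ from the other wells of the forest and from the complement of $\mathcal C_\emptyset$, where $X_i$ is its position.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $\varkappa_j:=R_j2^{-j/(d-1)}$. By (\ref{4.1}) this quantity grows exponentially. The line $\Gamma_{ws}$ is within $Cj^5$ of the interval $[P_w,P_{ws}]$. On this interval $x'/x_1$ runs over $[\xi_w,\xi_{ws}]$, and so stays at least $2^{-j/(d-1)}/C$ away from $\partial D_w$. Hence $\Gamma_{ws}$ is at least $\varkappa_j/C$ away from the complement of $\mathcal C_w$. This also separates it from the lines of the same level other than its sibling.

Lines whose levels differ by two or more are separated in the coordinate $x_1$. Suppose that lines $\Gamma_{\tilde w}$ and $\Gamma_{ws}$, with $|\tilde w|=|w|=j$, have points within $j^7$ of each other. At these points $x_1=R_j+\Odr(j^7)$, so they are within $Cj^7$ of $P_{\tilde w}$ and $P_w$ respectively. But $|P_{\tilde w}-P_w|\geqslant\varkappa_j/C$ unless $\tilde w=w$.

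(b) The segment of $\Gamma_{ws}$ has a direction $(1,\xi_w+o(1))$, so its slope to the axis $x_1$ is at most $1/50$. The arms are orthogonal to this axis, and sibling arms are opposite. This gives the angles.

By (a), it remains to look at $\Gamma_w$ and $\Gamma_{w\pm}$. The arm of $\Gamma_w$ is separated from $\Gamma_{w\pm}$ in the coordinate $x_1$. The segment of $\Gamma_w$ lies in the backward cone of slope $1/50$ with vertex $p_w$. The segment of $\Gamma_{ws}$ lies in the forward cone of the same slope with vertex $q_{ws}$. So the latter segment is at least $j^5/C$ away from the former and from the sibling arm.

Finally, both $q_{w+}-q_{w-}$ and $P_{w+}-P_{w-}$ have the form $(0,r\mathbf n_j)$ with $r\geqslant j^5/C$. Thus the sibling segments are at least $j^5/C$ apart at equal values of $x_1$. Their slopes being small, they are $j^5/C$ apart everywhere.

(c) By (b), only two cases need attention. If the wells lie on the same straight part, they are at least two steps apart. If they lie on two parts with a common end, and neither is this end, their distance is at least $\sqrt{2-2\sin(1/50)}>1.39$ times the smallest step on these parts. Now apply (\ref{3.2}).

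(d) By (a), (c) and (\ref{3.2}), these distances are at least $(1-o(1))j\ln2/\kappa_I$, while $\ln|X_i|\leqslant\sigma j\ln2+C$. It remains to use the second inequality in (\ref{4.1}).
\end{proof}

\section{Proof of Theorem~\ref{th2}}

We first show that approximate outgoing solutions suffice for conduction.

\begin{lemma}\label{lm5.1}
Let $\Op=-\Delta+V$ with $V$ real and bounded, let $B_i$ be disjoint unit balls, and let $\e_J\to+0$ as $J\to\infty$. Let $h_i\geqslant0$ be functions on $I$ with $\sum_i\|h_i\|_{L_2(I)}<\infty$. Suppose that for almost every $E\in I$ and all large $J$ there is $u_J\in W_2^2(\R^d)$ such that $(\Op-E-\iu\e_J)u_J$ vanishes outside $\bigcup_iB_i$ and
\[
\|(\Op-E-\iu\e_J)u_J\|_{L_2(B_i)}\leqslant C(E)h_i(E),\qquad\liminf_{J\to\infty}\e_J\|u_J\|^2>0.
\]
Then every Borel set $S\subseteq I$ of positive measure conducts.
\end{lemma}

\begin{proof}
Let $\chi_i$ be the indicator of $B_i$. On $(-\infty,0]$ we define the measures $m_i(\cdot):=\operatorname{tr}\big(\chi_i1_{(\cdot)}(\Op)\chi_i\big)$. Their masses do not exceed $\operatorname{tr}(\chi_i\E^{-\Op}\chi_i)\leqslant C$. Put
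\[
\gamma_{i,J}(E):=\e_J^{1/2}\|(\Op-E-\iu\e_J)^{-1}\chi_i\|.
\]
We split the spectrum at zero and use the Hilbert--Schmidt norm for the lower part. This gives
\[
\gamma_{i,J}(E)^2\leqslant\int\frac{\e_J\,dm_i(\lambda)}{(\lambda-E)^2+\e_J^2}+\frac{\e_J}{E^2}.
\]
Hence $\|\gamma_{i,J}\|_{L_2(I)}\leqslant C$ uniformly in $i$ and $J$.

Suppose that $S$ does not conduct. Then the density of each $m_i$ vanishes almost everywhere on $S$, and by Fatou's theorem $\gamma_{i,J}\to0$ almost everywhere on $S$. The tails of the series $Y_J:=\sum_ih_i\gamma_{i,J}$ are small in $L_1(I)$ uniformly in $J$. Therefore $Y_J\to0$ in measure on $S$, and almost everywhere on $S$ along a subsequence. This contradicts the inequality $\e_J^{1/2}\|u_J\|\leqslant C(E)Y_J(E)$.
\end{proof}

\begin{lemma}\label{lm5.2}
Let the wells of the operator (\ref{1.2}) in $\R^d$ be those of the forest together with any other wells outside $\mathcal C_\emptyset$, where $\rho_i\geqslant3$ and $0<g_i\leqslant C$. Then every Borel subset of $I$ of positive measure conducts.
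\end{lemma}

\begin{proof}
We verify the hypotheses of Lemma~\ref{lm5.1} with $B_i=X_i+B$ and $\e=\e_J:=a_J^{1+\eta}$. Put $z:=E+\iu\e$. The constants may depend on $E$, but not on $j$ or $J$.

\smallskip
\emph{Step 1. The path of an energy.} Let $w_j$ be the word of length $j$ with $E\in I_{w_j}$. The energies within $j^{-3/2}a_j$ of an end of their interval $I_{w_j}$ form a set of measure at most $Cj^{-3/2}$. By the Borel--Cantelli lemma, almost every $E$ avoids these sets for all $j\geqslant j_0$. We fix such an $E$ and a large $j_0=j_0(E)>j_*$, and write
\[
\lambda_j:=\frac{E-E_{w_j}}{a_j}=-2\cos\theta_j,\qquad\theta_j\in(0,\pi).
\]
Then $\sin\theta_j\geqslant j^{-3/4}/2$. Lemma~\ref{lm3.2} applies to $\lambda_j$ with $\delta=(j+1)^{-3/2}/2$. In its notation, $w_{j+1}=w_js$ and $\theta'=\theta_{j+1}$.

We call the segments of $\Gamma_{w_j}$, $j_0<j\leqslant J$, \emph{active}. Lemma~\ref{lm3.1} applies to each of them and gives a number $\vartheta_j$ and a vector $\Phi_j$.

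\smallskip
\emph{Step 2. The amplitudes.} We assign a number $\psi_i$ to each well. At the node $p_{w_{j_0}}$ it equals $(a_{j_0}\sin\theta_{j_0})^{-1/2}$. Suppose that the value $\Psi$ at $p_{w_j}$, $j<J$, is known. Take $u_n^\pm$ and $A$ from Lemma~\ref{lm3.2} for $\lambda_j$. At the $n$-th well of the arm of $\Gamma_{w_j\pm}$, $1\leqslant n<N=j^4$, we put $\psi=\Psi u_n^\pm$. At the well lying $k\geqslant0$ steps from $q_{w_{j+1}}$ on the active segment we put
\[
\psi=\Psi A\,\E^{\iu N\theta_{j+1}}\E^{\iu k\vartheta_{j+1}}.
\]
At all other wells $\psi_i=0$.

On an active segment of level $j$ we define the flux $F_i:=a_j\sin\theta_j|\psi_i|^2$. By (\ref{3.10}), the flux equals $1$ at the start of the first active segment, and its value at the end of one active segment equals its value at the start of the next. Each step multiplies it by $\E^{-2\IM\vartheta_j}$. So $F_i\leqslant1$, and together with (\ref{3.9}) this gives
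\begin{equation}\label{5.1}
|\psi_i|=\Os(a_j^{-1/2}),\qquad j=j(i).
\end{equation}
The last active segment has at least $R_J/(CJ)$ steps, and $\IM\vartheta_J\geqslant a_J^\eta/4$ with $\eta\leqslant\sigma/2$. Hence for large $J$
\begin{equation}\label{5.2}
F_i\leqslant\E^{-J^3}\quad\text{on the second half of this segment.}
\end{equation}
If the well $k$ follows the well $i$ on an active segment, then (\ref{3.5}) gives $\e|\psi_i|^2\geqslant F_i\IM\vartheta_j\geqslant(F_i-F_k)/2$. The sum of these inequalities telescopes, and for large $J$ we get
\begin{equation}\label{5.3}
\e\sum_i|\psi_i|^2\geqslant\frac14.
\end{equation}

\smallskip
\emph{Step 3. The approximate solution.} For the wells of the forest we put
\[
f_i^0:=\psi_i\phi+\mathcal R\sum_{k\sim i}\psi_kK_E(X_i-X_k)\phi.
\]
We let $f_i:=\psi_i\Phi_j$ at the interior wells of the active segment of level $j$. We let $f_i:=f_i^0$ at the other wells of the forest, and $f_i:=0$ at the wells outside it. Only finitely many $f_i$ are nonzero, and $(f_i,\phi)=\psi_i$. By (\ref{3.3}), (\ref{3.6}) and (\ref{5.1}), with $j=j(i)$,
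\begin{equation}\label{5.4}
f_i=f_i^0+\Os(a_j^{1/2+\eta})=\psi_i\phi+\Os(a_j^{1/2}).
\end{equation}
Define
\[
u_J:=(-\Delta-z)^{-1}\sum_k(vf_k)(\cdot-X_k),\qquad r_i:=g_i^{-1}f_i-\sum_kK_z(X_i-X_k)f_k.
\]
Then
\begin{equation}\label{5.5}
v\,u_J(\cdot+X_i)=g_i^{-1}f_i-r_i,\qquad(\Op-z)u_J=\sum_ig_i(vr_i)(\cdot-X_i).
\end{equation}

\smallskip
\emph{Step 4. The residual away from the junctions.} For a small fixed $b>0$ depending only on $I$, put
\[
h_i^0:=\sum_k\E^{-bj(k)^2-b|X_i-X_k|}>0,
\]
where $k$ runs over the forest. The number of wells of level $j$ grows only exponentially, so $\sum_ih_i^0<\infty$. By (\ref{3.1}), (\ref{5.1}) and (\ref{5.4}), the terms of $r_i$ with $|X_i-X_k|>j(k)^2$ add up to at most $Ch_i^0$ in norm. We drop them and denote the rest by $\tilde r_i$. In the remaining terms the well $i$ belongs to the forest and $|j(i)-j(k)|\leqslant1$.

For $|w|=j$, let $Z_w$ be the set of wells within $j^6$ of $p_w$. Suppose that $i$ belongs to none of the sets $Z_{w_j}$, $j_0\leqslant j\leqslant J$, and that $\tilde r_i\ne0$. By Lemma~\ref{lm4.1}(b), the well $i$ lies on an active segment, of level $j$ say, and all wells within $2j^2$ of it are interior wells of this segment. With $y$ the step of the segment, the identity (\ref{3.4}) gives
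\[
\tilde r_i=\psi_i\sum_{|ky|>j^2}\E^{\iu k\vartheta_j}K_z(-ky)\Phi_j,\qquad\|\tilde r_i\|\leqslant C\E^{-bj^2}\leqslant Ch_i^0.
\]
The set $Z_{w_{j_0}}$ is finite and does not depend on $J$, so $\|\tilde r_i\|\leqslant C(E)h_i^0$ on it. On $Z_{w_J}$ the same bound follows from (\ref{5.2}).

\smallskip
\emph{Step 5. The residual at a junction.} Let $i\in Z_{w_j}$, $j_0<j<J$. By Lemma~\ref{lm4.1}(a), all the wells involved in $\tilde r_i$ lie on $\Gamma_{w_j}$ and $\Gamma_{w_j\pm}$. Their energies are $E+\Odr(a_j)$, and their number is polynomial in $j$. For a non-adjacent pair, Lemma~\ref{lm4.1}(c) gives $\|K_z(X_i-X_k)\|=\Odr(a_j^{4/3})$. Hence, by (\ref{3.3}) and (\ref{5.4}),
\[
\tilde r_i=(\mu(e_i)-K_z(0))f_i-\sum_{k\sim i}\psi_kK_E(X_i-X_k)\phi+\Os(a_j^{1/2+\eta}).
\]
Since $\e\leqslant a_j^{1+\eta}$, the definition of $f_i^0$ and (\ref{5.4}) show that the first term equals
\[
\mu'(E)(e_i-E)\psi_i\phi+Q\sum_{k\sim i}\psi_kK_E(X_i-X_k)\phi+\Os(a_j^{1/2+\eta}).
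\]
The components orthogonal to $\phi$ cancel. Using (\ref{3.3}) once more, we obtain
\begin{equation}\label{5.6}
\tilde r_i=\mu'(E)\tau_i\phi+\Os(a_j^{1/2+\eta}),\qquad\tau_i:=(e_i-E)\psi_i-\sum_{k\sim i}a_{ik}\psi_k.
\end{equation}

We now estimate $\tau_i$. Let $\Psi$ be the value of $\psi$ at $p_{w_j}$.
\begin{itemize}
\item At an interior well of the incoming segment, $\tau_i=2a_j(\cos\theta_j-\cos\vartheta_j)\psi_i$. This is $\Os(a_j^{1/2+\eta})$ by (\ref{3.5}). The outgoing active segment is treated in the same way.
\item At the node, (\ref{3.8}) gives $\tau_i=a_j\Psi(2\cos\theta_j-\E^{-\iu\vartheta_j}-\E^{\iu\theta_j})=\Os(a_j^{1/2+\eta})$.
\item At the wells $1\leqslant n\leqslant N-2$ of both arms, $\tau_i=0$ by (\ref{3.8}).
\item At the remaining wells of the inactive line, (\ref{3.9}) gives $\tau_i=\Os(\E^{-j^{5/2}/C})$.
\item At the wells $N-1$ and $N$ of the active line we use (\ref{3.5}), (\ref{3.7}) and (\ref{3.10}). The bound on the flux gives $|\Psi A|\leqslant Ca_j^{-1/2}j^{3/8}$. Therefore
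\[
|\tau_i|\leqslant Ca_j|\Psi A|N^{-1}j^{3/4}+\Os(a_j^{1/2+\eta})\leqslant Ca_j^{1/2}j^{-2}.
\]
\end{itemize}

\smallskip
\emph{Step 6. Summation.} For $|w|=j\geqslant j_*$ we put $h_i^w:=a_j^{1/2}j^{-2}$ at the wells $N-1$ and $N$ of the two arms issuing from $p_w$. We put $h_i^w:=a_j^{(1+\eta)/2}$ at the other wells of $Z_w$, and $h_i^w:=0$ elsewhere. Since $Z_w$ has at most $Cj^{6d}$ wells, $\sum_ih_i^w\leqslant Ca_j^{1/2}j^{-2}$. Steps 4 and 5 show that
\[
\|r_i\|\leqslant C(E)h_i(E),\qquad h_i(E):=h_i^0+\sum_wh_i^w1_{I_w}(E).
\]
There are $2^j$ words of length $j$, and $|I_w|=4a_j$. Hence
\[
\sum_i\|h_i\|_{L_2(I)}\leqslant C+C\sum_j2^ja_jj^{-2}<\infty.
\]
In particular, for almost every $E$ the sum $\sum_i\|r_i\|$ is bounded uniformly in $J$. The first identity in (\ref{5.5}) and the relation $(f_i,\phi)=\psi_i$ give
\[
C\|u_J\|\geqslant\Big(\sum_i|\psi_i|^2\Big)^{1/2}-C\sum_i\|r_i\|.
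\]
By (\ref{5.3}), $\liminf_J\e_J\|u_J\|^2>0$. In view of the second identity in (\ref{5.5}), all the hypotheses of Lemma~\ref{lm5.1} hold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
First let $\Pi=\R^d$. Exhaust $(-\kappa_c^2,0)$ by a sequence of compact intervals, and choose a sequence of disjoint cubes in $\{|\xi|\leqslant1/100\}$. For each interval and the corresponding cube, build the forest of Section 4. Add wells at the points $2^n(1,1,0,\dots,0)$, $n$ large, with energies forming a dense sequence in $[\lambda_0,-\kappa_c^2]$.

All the energies are at least $\lambda_0$, so $g_i\leqslant1/\mu(\lambda_0)$. The cones of the forests are disjoint. By Lemma~\ref{lm4.1}(d), $\rho_i\geqslant\max\{3,c\ln|X_i|\}$ for all $i$. By Lemma~\ref{lm5.2}, every Borel subset of $(-\kappa_c^2,0)$ of positive measure conducts. The ground states of the added wells, cut off at the distance $\rho_i/2$, form Weyl sequences. Hence $[\lambda_0,-\kappa_c^2]\subseteq\sigma_{ess}(\Op)$.

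The potential $V$ is bounded and vanishes for $x_1<0$. Let $f$ have a smooth Fourier transform compactly supported in the half-space of negative first momentum. By non-stationary phase, $\|V\E^{\iu t\Delta}f\|$ is integrable over $t>0$. By Cook's method, the wave operator exists on the closure of such $f$. This subspace reduces $-\Delta$, and the spectrum of $-\Delta$ on it is $[0,+\infty)$. Thus $[0,+\infty)\subseteq\sigma_{ac}(\Op)$.

For general $\omega$ we use the same points and couplings. The first transverse mode spans a reducing subspace, on which $\Op$ is the operator just constructed shifted by $\nu_1$. This gives all the required inclusions, among them $\sigma_{ac}(\Op)\supseteq[\nu_1-\kappa_c^2,+\infty)$. The opposite inclusion is Theorem~\ref{th1}.
\end{proof}

\section{Examples}

\textbf{1. Potentials in the whole space.} The profile $W$ may be smooth, or it may be the indicator of a ball. In $\R^3$, for wells at distances at least $c\ln|x|$, the lowest possible bottom of the absolutely continuous spectrum is exactly $-4/c^2$. So the summability condition of \cite[Theorem 2.1]{BSS} cannot be dropped, even for a bounded sum of wells of one shape receding from each other.

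\textbf{2. Layers and tubes.} In the layer $\R^2\times(0,\pi)$ the edge is $1-c^{-2}$. In the tube $\R\times\omega$, which is the setting of \cite{B1}, the chains have no room to branch. There, for every $c>0$, the spectral measure below $\nu_1$ is zero-dimensional.

\textbf{3. Other perturbations.} Condition (\ref{1.1}) holds for uniformly bounded potentials, magnetic vector potentials and symmetric integral operators localized in $\Omega_i$. It holds for uniformly elliptic bounded changes of the leading coefficients in $\Omega_i$. By the trace inequality, it also holds for delta interactions of bounded strength on translates of a fixed smooth closed hypersurface in $\Omega_i$. Theorem~\ref{th1} applies to all of them, and different wells may be of different kinds. None of them can lower the edge that ordinary potentials already attain.

\end{document}
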